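\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\def\E{\mathsf{E}}
\def\P{\mathsf{P}}
\def\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bD}{\overline{D}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\title{\textbf{Regularization by noise and flows of solutions for reflected
stochastic differential equations in nonsmooth domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong existence and uniqueness for the constrained equation
\[
dX_t=b(t,X_t)\,dt+dW_t-dK_t,
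\]
where $W$ is a $d$-dimensional Brownian motion and $b$ is bounded and measurable.
The term $K$ may come from normal reflection in an arbitrary convex domain, from
any maximal monotone operator whose domain has nonempty interior, from normal
reflection in a domain of Lions--Sznitman--Saisho type, or from oblique reflection
in an orthant of Harrison--Reiman type. Uniqueness holds path by path, for all
initial conditions at once, and the solutions form a continuous flow. This extends
the theorems of Veretennikov (1980) and Davie (2007) to reflected and multivalued
equations.
\end{abstract}

\section{Introduction}

We study the stochastic differential equation
\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+dW_t-dK_t,\quad t\ge s,\qquad X_s=x,
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$, $b$ is a bounded Borel function,
and $K$ is a path of finite variation that keeps $X$ in the closure of a domain $D$.
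Our aim is to show that, for almost every path of $W$, this equation has exactly
one solution from every starting point. The boundary of $D$ need not be smooth.

For Lipschitz $b$ the theory of \eqref{SDE} is classical. Tanaka \cite{Ta} treated
normal reflection in any convex domain. Lions and Sznitman \cite{LS} and Saisho
\cite{Sa} allowed nonconvex domains with corners. Oblique reflection in an orthant,
which describes queueing networks in heavy traffic, goes back to Harrison and Reiman
\cite{HR}; see also \cite{DI}. C\'epa \cite{Ce} replaced the reflection by a general
maximal monotone operator, which covers particles with logarithmic repulsion
\cite{CL}. Discontinuous drifts appear in these models as soon as one applies a
feedback control, for example a threshold policy.

When $K=0$, no regularity of $b$ is needed. Zvonkin \cite{Zv} and Veretennikov
\cite{Ve} proved that a bounded measurable drift gives a unique strong solution.
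Davie \cite{Da} proved more: for almost every Brownian path the corresponding
integral equation has only one solution, adapted or not. This is called
\emph{path--by--path uniqueness}. A shorter proof is due to Shaposhnikov \cite{Sh},
and recent extensions cover integrable drifts, multiplicative noise and fractional
noise \cite{ALL,HL,BLM}. For drifts of negative regularity pathwise uniqueness can
fail \cite{HCR}.

Much less is known in the presence of $K$. Strong uniqueness for measurable drifts
was obtained by Zhang \cite{Zh} in dimension one, and by Yang and Zhang \cite{YZ} in
bounded domains with smooth boundary. Wang \cite{Wa} allowed integrable drifts, again
with a smooth boundary. Gassiat and M\k{a}dry \cite{GM} gave a path--by--path theory
in rectangular domains, which for Brownian noise needs a drift of positive regularity.
To the best of our knowledge, pathwise uniqueness for bounded measurable $b$ has
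remained open in general convex domains, in obliquely reflecting orthants, and for
multivalued equations in dimension $d\ge2$.

There are two obstacles. First, a global Zvonkin transformation destroys the convexity
or monotonicity on which the classical proofs rest. Second, the averaged drift acts
on the difference of two solutions like a multiplicative noise of Brownian regularity,
and the reflection can turn this difference at every visit to the boundary. This
interaction is at the limit of Young integration. For general rough signals a similar
interaction does destroy uniqueness \cite{Ga}.

Our starting point is the work of Butkovsky and Mytnik \cite{BM} on the stochastic
heat equation, where a global transformation is also unavailable. Following Davie,
they show that time integration along the noise smooths a bounded function,
simultaneously for a whole class of perturbations of the noise. They then chain
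estimates over short time intervals, and obtain the flow from uniqueness and
compactness. We follow this plan with $K$ as the perturbation. The use of
perturbations of finite variation comes from \cite{ALL,GM}, and our final telescoping
argument is that of \cite{Sh}.

The new ingredient is a stability estimate. We choose the length of each short interval
according to the distance to the boundary. An interval of length $r^2$ then increases
the distance between two solutions by a factor $1+O(r)$, and the number of such
intervals is at most of order $r^{-1}$ times the variation of $K$. So each dyadic
scale contributes a bounded amount. The total loss is logarithmic, which is just small
enough for uniqueness.

\section{Main results}\label{S:MR}

We write $B(x,r)$ for an open ball and $|K|_{s,t}$ for the variation of a path $K$
on $[s,t]$. The measure associated with this variation is $d|K|$.

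\begin{Definition}\label{D:Sk}
Let $D\subset\R^d$ be a domain and let $w\colon[s,T]\to\R^d$ be continuous with
$w_s\in\bD$. A pair of continuous paths $(X,K)$ solves the \emph{Skorokhod problem}
with input $w$ if $X=w-K$ takes values in $\bD$, $K_s=0$, $|K|_{s,T}<\infty$, and
$K$ obeys the constraint. We consider constraints of three types.
\begin{itemize}
\item[(M)] \emph{Monotone.} $A$ is a maximal monotone operator on $\R^d$, and $D$ is
the interior of its domain, assumed nonempty. For all $y$ and $a\in A(y)$ the measure
$\langle X_t-y,dK_t-a\,dt\rangle$ is nonnegative.
\item[(N)] \emph{Normal.} Call a unit vector $\nu$ a normal at $y\in\partial D$ if
$B(y+r\nu,r)\cap D=\emptyset$ for some $r>0$. We assume that every boundary point has
a normal, and that one radius works for all normals. We also assume that there is
$c>0$ such that for each $y\in\partial D$ some unit vector $l$ satisfies
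$\langle l,\nu\rangle\ge c$ for all normals at points of $\partial D\cap B(y,c)$.
The constraint is $dK_t=\nu_t\,d|K|_t$, where for $d|K|$-almost all $t$ we have
$X_t\in\partial D$ and $\nu_t$ is a normal at $X_t$.
\item[(O)] \emph{Oblique.} $\bD=S\R_+^d$ and $K=-S(I-Q)L$, where $S$ is an invertible
matrix and the matrix $(|Q_{ij}|)$ has spectral radius less than $1$. Each $L^i$ is
nondecreasing, and increases only when $(S^{-1}X)^i=0$.
\end{itemize}
\end{Definition}

Type (M) includes normal reflection in any convex domain, with $A$ the normal cone.
It also includes Dyson's Brownian motion with any positive repulsion parameter, even
when the particles collide. Type (N) includes all bounded $C^{1,1}$ domains. In type
(O) the matrix $S$ accounts for an arbitrary nondegenerate covariance of the noise.

In all three cases \emph{the Skorokhod problem has a unique solution $X=\Gamma w$, and
$\Gamma$ is continuous in the uniform norm}. This is proved in \cite{Ce} for (M) and
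in \cite{Sa} for (N). For (O) see \cite{HR,DI}; the short argument is recalled in the
Appendix. By uniqueness, $\Gamma$ is nonanticipating and commutes with time shifts and
with restarting at an intermediate time.

Let $W$ be a standard Brownian motion on a probability space $(\Omega,\F,\P)$, and let
$(\F_t)$ be its completed filtration. For a fixed $\omega$, we say that a continuous
path $X$ solves \eqref{SDE} if
\begin{equation}\label{ODE}
X=\Gamma\Bigl(x+\int_s^{\cdot} b(u,X_u)\,du+W_\cdot(\omega)-W_s(\omega)\Bigr).
\end{equation}
No measurability in $\omega$ is required.

\begin{Theorem}\label{T:pbp}
Let the constraint be of type {\rm(M)}, {\rm(N)} or {\rm(O)}, and let
$b\colon\R_+\times\R^d\to\R^d$ be bounded and Borel. There is a set
$\Omega'\subset\Omega$, depending on $b$ and on the constraint, such that:
\begin{enumerate}[label={\arabic*$)$}]
\item $\P(\Omega')=1$.
\item For all $\omega\in\Omega'$, $0\le s<T$ and $x\in\bD$, equation \eqref{ODE} has
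exactly one solution on $[s,T]$.
\item For each $s$ and $x$ this solution is adapted to $(\F_t)$.
\end{enumerate}
In particular, strong existence and pathwise uniqueness hold for \eqref{SDE}.
\end{Theorem}

\begin{proof}[Sketch of the proof]
In Section~\ref{S:prep} we choose smooth approximations $b_m$ of $b$ that are close to
$b$ along all paths $W+\psi$ with $\psi$ of finite variation. Compactness then gives
existence (Section~\ref{S:ex}). For uniqueness (Section~\ref{S:un}) we compare an
arbitrary solution with the flow of $b_m$ on each interval of a grid of mesh $2^{-m}$.
The smoothing effect of $W$ makes the sum of the local errors polynomially small.
Theorem~\ref{T:stab} below shows that the flow does not amplify them too much.
\end{proof}

Denote by $\phi_{s,t}(x)$ the value at time $t$ of the solution that starts from $x$
at time $s$.

\begin{Theorem}\label{T:flow}
Under the assumptions of Theorem~\ref{T:pbp}, the following holds on $\Omega'$.
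\begin{itemize}
\item[a$)$] \textbf{$[$Flow property$]$} We have
$\phi_{u,t}\circ\phi_{s,u}=\phi_{s,t}$ for $0\le s\le u\le t$.
\item[b$)$] \textbf{$[$Continuity$]$} The map $(s,t,x)\mapsto\phi_{s,t}(x)$ is
continuous. Each $\phi_{s,t}$ is H\"older continuous on every bounded subset of $\bD$,
with an exponent that may depend on $\omega$, $t$ and the subset.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:flow}(a)]
As functions of $t\ge u$, both $\phi_{s,t}(x)$ and $\phi_{u,t}(\phi_{s,u}(x))$ solve
\eqref{ODE} from the point $\phi_{s,u}(x)$ at time $u$. They coincide by
Theorem~\ref{T:pbp}.
\end{proof}

Both theorems rest on the next estimate. It is stated for smooth drifts, but its
constant does not involve their derivatives.

\begin{Theorem}\label{T:stab}
Let $p\ge2$ and $\eta\in(0,1/3)$. There is a constant $C$, depending only on $p$,
$\eta$, $d$ and the constraint, with the following property. Let
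$b\in C_c^\infty(\R^{1+d};\R^d)$ satisfy $|b|\le1$. Let $s\ge0$, $n\in\N$, and let
$(X,K)$, $(X',K')$ solve \eqref{SDE} from points $x,x'\in\bD$ with $|x-x'|\le2^{-n}$.
Then, with probability at least $1-C2^{-\eta pn}$,
\begin{equation}\label{stab}
|X_t-X'_t|\le C\,2^{-n(1-2\eta-C|K|_{s,t}-C|K'|_{s,t})}
\quad\text{for all }t\in[s,s+1].
\end{equation}
\end{Theorem}

\begin{Remark}
The exponent in \eqref{stab} decreases with the variation of $K$, as it does for a
log-Lipschitz vector field. Our argument is therefore borderline. It does not cover
drifts that are unbounded near $\partial D$, and we do not treat multiplicative noise.
\end{Remark}

Theorem~\ref{T:stab} is proved in Section~\ref{S:stab}. Section~\ref{S:prep} constructs
the set $\Omega'$, and Section~\ref{S:main} completes the proofs of
Theorems~\ref{T:pbp} and~\ref{T:flow}. A moment bound used in Section~\ref{S:stab} is
derived in Section~\ref{S:mom}. The deterministic properties of $\Gamma$ are verified
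in the Appendix.

\smallskip
\textbf{Convention on constants.} The letter $C$ stands for deterministic constants
and $C_\omega$ for finite random ones; both may vary between formulas. Brownian scaling
preserves the three types of constraint, so from now on we assume $|b|\le1$.

\section{Proof of Theorem~\ref{T:stab}}\label{S:stab}

For types (N) and (O) we put $A(y):=\{0\}$ for $y\in D$. The scale below which the
constraint is weak near a point $x\in\bD$ is
\[
\ell(x):=\sup\bigl\{r\in[0,1]:\ B(x,r)\subset D,\ \
r|a|\le1\text{ for all }y\in B(x,r),\ a\in A(y)\bigr\}.
\]
This function is $1$-Lipschitz. For pure reflection it equals
$\operatorname{dist}(x,\partial D)\wedge1$. The next lemma, proved in the Appendix,
lists the properties of the constraint that we use.

\begin{Lemma}\label{L:Sk}
There are constants $C_0\ge1$, $r_0\in(0,1/2]$ and a metric $\rho$ on $\bD$ with
$|x-y|\le\rho(x,y)\le C_0|x-y|$ for which the following holds. Let $(X,K)$ and
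$(X',K')$ solve Skorokhod problems on $[s,t]$ with inputs $w$ and $w'$. Put
$f:=w-w'-(w_s-w'_s)$ and $v:=|K|_{s,t}+|K'|_{s,t}$.
\begin{enumerate}[label={\arabic*$)$}]
\item $\rho(X_t,X'_t)\le e^{C_0v}\bigl(\rho(X_s,X'_s)+C_0|f|_{s,t}\bigr)$.
\item If $X_s=X'_s$ and $v\le r_0$, then
$\|X-X'\|_\infty^2\le C_0\|f\|_\infty(\|f\|_\infty+v)$.
\item If $|X_s|\le R$ and $\|X-X_s\|_\infty\le r_0$, then
$|K|_{s,t}\le C_R(|K_t-K_s|+t-s)$.
\item While $X$ is in $D$, the path $K$ is locally Lipschitz and $\dot K_u\in A(X_u)$
for almost all $u$.
\item Let $\ell(X_s)\le r\le r_0$ and $t=s+r^2$. There is a unit vector $e$, depending
only on $X_s$ and $r$, such that $|K|_{s,t}\ge r/36$ whenever
\[
\bigl|w_{s+u}-w_s-5r\min(1,2u/r^2)\,e\bigr|\le r\quad\text{for all }u\in[0,r^2].
\]
\item For types {\rm(M)} and {\rm(N)}, $\rho$ is the Euclidean metric. For type
{\rm(O)}, $\rho(x+z,y+z)\le\rho(x,y)$ whenever all four points lie in $\bD$.
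\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{L:comp}
Fix $\omega$ and $R$. Consider all solutions $(X,K)$ of Skorokhod problems on intervals
$[s,s+1]$, $s\in[0,1]$, with inputs $x+W-W_s+\int_s^\cdot\beta_u\,du$, where
$|x|\le R$ and $|\beta|\le1$. The paths $X$ and the functions $t\mapsto|K|_{s,t}$ are
uniformly bounded and equicontinuous.
\end{Lemma}

\begin{proof}
After a shift to $[0,1]$ the inputs form a relatively compact set. Since $\Gamma$ is
continuous, so do the paths $X$ and $K$. Now apply Lemma~\ref{L:Sk}(3) on short
intervals.
\end{proof}

For $b\in C_c^\infty$, equation \eqref{ODE} is well posed for every $\omega$. Indeed,
Lemma~\ref{L:Sk}(1) and Gronwall's inequality give uniqueness and continuity in $x$.
If we replace $b(u,X_u)$ by $b(u,X_{(u-1/j)\vee s})$, the equation can be solved step
by step, and by compactness these approximations converge to the solution. Thus the
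solution is a nonanticipating Borel function of $s$, $x$ and the increments of $W$
after time $s$. In particular, the strong Markov property is available.

The main analytic input concerns one short interval away from the boundary. Put
\[
T(s,r):=(s+r^2/12)\wedge\inf\{t\ge s:|W_t-W_s|\ge r/12\}.
\]

\begin{Proposition}\label{P:mom}
There is $r_1=r_1(d)\in(0,1]$, and for each $p\ge2$ there is $C_p=C(p,d,C_0)$, such
that the following holds. Let $b\in C_c^\infty$, $|b|\le1$, and let $X,X'$ solve
\eqref{SDE} from $x,x'$ at time $s$. If $r\le r_1\wedge\ell(x)$ and
$0<|x-x'|\le r/4$, then
\[
\E\sup_{s\le t\le T(s,r)}\Bigl(\frac{\rho(X_t,X'_t)}{\rho(x,x')}\Bigr)^p\le1+C_pr.
\]
\end{Proposition}

The proof is given in Section~\ref{S:mom}.

\begin{proof}[Proof of Theorem~\ref{T:stab}]
Enlarge $C_p$ so that $(1+4C_0r)^p\le1+C_pr$ for $r\le1$. Put $c_1:=\E T(0,1)$ and
$\Lambda:=2C_p/c_1$. Fix a power of two $r_*\le r_0\wedge r_1\wedge\Lambda^{-1}$ and let
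$\eps:=2^{-n}$. We may assume $\eps<r_*$, since otherwise the claim is empty for large
$C$. Write $\rho_t:=\rho(X_t,X'_t)$ and $v_{u,t}:=|K|_{u,t}+|K'|_{u,t}$.

\emph{Step 1: one interval.} Define stopping times and radii by
\[
\tau_0:=s,\qquad r_i:=\eps\vee\bigl(\ell(X_{\tau_i})\wedge r_*\bigr),\qquad
\tau_{i+1}:=T(\tau_i,r_i).
\]
Since $r_i\ge\eps$, we have $\tau_i\to\infty$. We distinguish two cases.

If $\ell(X_{\tau_i})\ge\eps$ and $|X_{\tau_i}-X'_{\tau_i}|\le r_i/4$, let $\Xi_i$ be the
supremum of $(\rho_t/\rho_{\tau_i})^p$ over $[\tau_i,\tau_{i+1}]$, with $\Xi_i:=1$ if
$\rho_{\tau_i}=0$. Here $r_i\le\ell(X_{\tau_i})$, so Proposition~\ref{P:mom} applies.

Otherwise $r_i\le4(\rho_{\tau_i}+\eps)$. On $[\tau_i,\tau_{i+1}]$ the difference of the
two inputs has variation at most $r_i^2\le4r_i(\rho_{\tau_i}+\eps)$. We put
$\Xi_i:=(1+4C_0r_i)^p$ and use Lemma~\ref{L:Sk}(1).

In both cases $\Xi_i\ge1$, $\E[\Xi_i|\F_{\tau_i}]\le1+C_pr_i$, and
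\begin{equation}\label{onestep}
\rho_t+\eps\le e^{C_0v_{\tau_i,t}}\,\Xi_i^{1/p}\,(\rho_{\tau_i}+\eps),
\quad t\in[\tau_i,\tau_{i+1}].
\end{equation}

\emph{Step 2: a supermartingale.} Let $a_i:=\Lambda(\tau_{i+1}-\tau_i)/r_i$. Then
$a_i\le1$, and by scaling $\E[a_i|\F_{\tau_i}]=2C_pr_i$. Since
$\Xi_ie^{-a_i}\le(\Xi_i-1)+1-a_i/2$, the products $M_i:=\prod_{j<i}\Xi_je^{-a_j}$ form a
supermartingale. Hence $\sup_iM_i\le2^{\eta pn}$ with probability at least
$1-2^{-\eta pn}$. Put $r(u):=r_i$ for $u\in[\tau_i,\tau_{i+1})$. On this event,
iterating \eqref{onestep} gives
\begin{equation}\label{iter}
|X_t-X'_t|\le C\,2^{-n(1-\eta)}
\exp\Bigl(C_0v_{s,t}+\Lambda\int_s^t\frac{du}{r(u)}\Bigr),\quad t\ge s.
\end{equation}

\emph{Step 3: counting visits.} Fix a power of two $r\in[\eps,r_*/2]$. Let $\sigma_1$
be the first time $u\ge s$ with $\ell(X_u)\le r$, and let $\sigma_{j+1}$ be the first
such time $u\ge\sigma_j+r^2$. Put $N_r(t):=\#\{j:\sigma_j\le t\}$.

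If $r(u)\le r$, then $u$ lies within time $r^2$ after some $\tau_i$ with
$\ell(X_{\tau_i})\le r$. Hence $u\in[\sigma_j,\sigma_j+2r^2]$ for some $j$. So the set
$\{u\in[s,t]:r(u)\le r\}$ has measure at most $2r^2N_r(t)$, and for $t\le s+1$
\begin{equation}\label{scales}
\int_s^t\frac{du}{r(u)}\le\frac2{r_*}+4\sum_r rN_r(t).
\end{equation}
The sum runs over the powers of two in $[\eps,r_*/2]$ and has at most $n$ terms.

Let $\chi_j:=1$ if $\sigma_j=\infty$ or $|K|_{\sigma_j,\sigma_j+r^2}\ge r/36$, and
$\chi_j:=0$ otherwise. In time $r^2$ the drift moves the input by at most $r/2$. So
$\chi_j=1$ whenever the increments of $W$ after $\sigma_j$ stay within $r/2$ of the
path prescribed in Lemma~\ref{L:Sk}(5). By scaling, rotation invariance and the strong
Markov property, $\P(\chi_j=1|\F_{\sigma_j})\ge c(d)>0$. Therefore
$\exp(\theta j-\chi_1-\dots-\chi_j)$ is a supermartingale for some
$\theta=\theta(d)>0$. With probability at least $1-e^{-pn}$ it never exceeds $e^{pn}$.

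The first $N_r(t)-1$ intervals $[\sigma_j,\sigma_j+r^2]$ do not overlap and lie in
$[s,t]$. Thus, on the last event,
\[
\theta\,(N_r(t)-1)\le 36\,r^{-1}|K|_{s,t}+pn\quad\text{for all }t\ge s.
\]
We also have $N_r(t)\le1+r^{-2}$ for $t\le s+1$. Together these bounds give
\[
rN_r(t)\le r+C|K|_{s,t}+C\min(nr,1/r).
\]
Summing over $r$, we see that with probability at least $1-ne^{-pn}$ the right-hand
side of \eqref{scales} is at most $Cn|K|_{s,t}+C\sqrt n$ for all $t\in[s,s+1]$.
Inserting this into \eqref{iter} and using $e^{C\sqrt n}\le C2^{\eta n}$, we obtain
\eqref{stab}.
\end{proof}

\section{Preparation steps for proving Theorem~\ref{T:pbp}}\label{S:prep}

It suffices to prove Theorems~\ref{T:pbp} and~\ref{T:flow} on the time interval
$[0,1]$. The general case follows by applying the result on each interval $[j,j+1]$ and
concatenating solutions.

\subsection{Smoothing along perturbed Brownian paths}

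For a bounded Borel function $g$ on $[0,1]\times\R^d$ and $R\in\N$ put
\[
[g]_R:=\sup\frac{\bigl|\int_s^t\bigl(g(u,W_u+z)-g(u,W_u+z')\bigr)\,du\bigr|}
{(t-s)^{2/3}\,|z-z'|^{1/2}}.
\]
The supremum is over $0\le s<t\le1$ and distinct dyadic points $z,z'\in[-R,R]^d$. If
$g$ is continuous, the same bound holds for all points of this cube.

\begin{Lemma}\label{L:Dav}
We have $\E[g]_R\le C_R\|g\|_\infty$.
\end{Lemma}

\begin{proof}
Let $\|g\|_\infty\le1$. Davie's estimate \cite[Proposition~2.1]{Da} states that for all
$p\ge1$ and $z\in\R^d$
\[
\Bigl\|\int_0^1\bigl(g(u,W_u+z)-g(u,W_u)\bigr)\,du\Bigr\|_{L^p(\Omega)}\le C_p|z|.
\]
By scaling and the Markov property, the numerator in $[g]_R$ has $L^p$ norm at most
$C_p|z-z'|(t-s)^{1/2}$. It is also bounded by $2(t-s)$. Hence its $L^p$ norm is at most
$C_p|z-z'|^{3/5}(t-s)^{7/10}$.

Let $m_{ij}$ be the maximum of the numerator over dyadic intervals of length $2^{-i}$
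and neighbouring points of $2^{-j}\Z^d\cap[-R,R]^d$. Then
$\E m_{ij}\le C2^{(i+dj)/p}2^{-7i/10-3j/5}$. Kolmogorov's chaining in both variables
gives $[g]_R\le C_R\sum_{i,j\ge0}2^{2i/3+j/2}m_{ij}$. The expectation of this sum is
finite for large $p$.
\end{proof}

Let $\mathbf V_R$ be the set of continuous paths $\psi\colon[0,1]\to\R^d$ with
$\|\psi\|_\infty+|\psi|_{0,1}\le R$. It is closed under uniform convergence. The next
lemma is the counterpart of the smoothing and continuity lemmas of \cite{Da,BM}; see
also \cite{ALL}.

\begin{Lemma}\label{L:smooth}
\begin{enumerate}[label={\arabic*$)$}]
\item If $g$ is bounded and continuous, then for all $\psi\in\mathbf V_R$ and
$0\le s<t\le1$
\[
\Bigl|\int_s^t\bigl(g(u,W_u+\psi_u)-g(u,W_u+\psi_s)\bigr)\,du\Bigr|
\le C[g]_R\,(t-s)^{2/3}|\psi|_{s,t}^{1/2}.
\]
\item Let $R\in\N$ and $\eps>0$. For every open set $U\subset\R^{1+d}$ of sufficiently
small measure there is a random variable $\zeta$ with $\E\zeta\le\eps$ such that
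\[
\int_0^1\I_U(u,W_u+\psi_u)\,du\le\zeta\quad\text{for all }\psi\in\mathbf V_R.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Take nested partitions of $[s,t]$ into $2^j$ intervals on which $\psi$ has equal
variation. Let $\psi^j$ be the step function that takes the value of $\psi$ at the left
endpoint of each interval. Then $\psi^{j+1}-\psi^j$ vanishes outside $2^j$ intervals
$I$. On each of them both functions are constant and differ by at most
$2^{-j}|\psi|_{s,t}$. By H\"older's inequality,
$\sum|I|^{2/3}\le2^{j/3}(t-s)^{2/3}$. So replacing $\psi^j$ by $\psi^{j+1}$ changes the
integral by at most $2^{-j/6}[g]_R(t-s)^{2/3}|\psi|_{s,t}^{1/2}$. We sum over $j$ and
use the continuity of $g$.

2) Let $G_j:=2^{-j}\Z^d\cap[-R-1,R+1]^d$. Choose step functions $\psi^j$ with values in
$G_j$, at most $R2^j+1$ steps, and $\|\psi-\psi^j\|_\infty\le C2^{-j}$. As above,
replacing $\psi^j$ by $\psi^{j+1}$ changes the integral of $\I_U$ by at most
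$C_R2^{-j/6}[\I_U]_{R+1}$. Since $U$ is open, Fatou's lemma gives, for every $j$,
\[
\int_0^1\I_U(u,W_u+\psi_u)\,du\le
\sum_{z\in G_j}\int_0^1\I_U(u,W_u+z)\,du+C_R2^{-j/6}[\I_U]_{R+1}=:\zeta.
\]
By H\"older's inequality and Lemma~\ref{L:Dav},
$\E\zeta\le C_R(2^{dj}|U|^{1/(d+2)}+2^{-j/6})$. We choose $j$ first and then $|U|$.
\end{proof}

\subsection{Approximate flows and the good set}

By truncation and mollification we choose $b_m\in C_c^\infty(\R^{1+d};\R^d)$ with
$|b_m|\le1$ such that the set
\[
\{(u,y):u\in[0,1],\ |y|\le m,\ |b(u,y)-b_m(u,y)|>2^{-m}\}
\]
lies in an open set $U_m$ to which Lemma~\ref{L:smooth}(2) applies with $R=m$ and
$\eps=4^{-m}$. Let $\phi^m$ be the flow of \eqref{ODE} with drift $b_m$.

\begin{Lemma}\label{L:good}
There is a set $\Omega'$ of probability one with the following property. For each
$\omega\in\Omega'$ and $R\in\N$ there are $m_0$ and $h>0$ such that for $m\ge m_0$
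\begin{equation}\label{approx}
\sup_{\psi\in\mathbf V_R}\int_0^1|b-b_m|(u,W_u+\psi_u)\,du\le3\cdot2^{-m},
\qquad [b_m]_R\le m^2,
\end{equation}
and
\begin{equation}\label{Hold}
|\phi^m_{s,t}(x)-\phi^m_{s,t}(y)|\le C|x-y|^{19/20}.
\end{equation}
Here $s\in2^{-m}\Z\cap[0,1]$, $s\le t\le(s+h)\wedge1$, and $x,y\in\bD$ satisfy
$|x|,|y|\le R$ and $|x-y|\le2^{-m/2-2}$.
\end{Lemma}

\begin{proof}
Estimates \eqref{approx} follow from the choice of $b_m$, Lemma~\ref{L:Dav}, Markov's
inequality and the Borel--Cantelli lemma.

For \eqref{Hold}, let $\mathcal N_n$ be a $2^{-n-2}$-net of $\{x\in\bD:|x|\le R\}$ with
at most $C_R2^{dn}$ points. We use Theorem~\ref{T:stab} with $\eta=1/60$ and
$\eta p=2d+3$. We apply it to the drift $b_m$, all $s\in2^{-m}\Z\cap[0,1]$, all
$n\ge m/2$, and all pairs from $\mathcal N_n\cup\mathcal N_{n+1}$ at distance at most
$2^{-n}$. The probability that \eqref{stab} fails for one of these choices is at most
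\[
C_R2^m\sum_{n\ge m/2}2^{2dn}2^{-(2d+3)n}\le C_R2^{-m/2}.
\]
So, almost surely, \eqref{stab} holds for all of them once $m$ is large.

By Lemma~\ref{L:comp} there is $h=h(\omega,R)>0$ such that
$C|K|_{s,t}+C|K'|_{s,t}\le\eta$ for all these solutions when $t-s\le h$. The right-hand
side of \eqref{stab} is then at most $C2^{-19n/20}$.

Now let $2^{-n-2}<|x-y|\le2^{-n-1}$, so that $n\ge m/2$. Let $x_j,y_j\in\mathcal N_j$ be
nearest points to $x,y$. The estimate applies to the pairs $(x_n,y_n)$,
$(x_j,x_{j+1})$ and $(y_j,y_{j+1})$, $j\ge n$. Summing, and using the continuity of
$\phi^m_{s,t}$, we get \eqref{Hold}.
\end{proof}

\section{Proofs of Theorem~\ref{T:pbp} and Theorem~\ref{T:flow}(b)}\label{S:main}

We fix $\omega\in\Omega'$; the arguments of this section are deterministic. To a
solution $X$ on $[s,1]$ we associate the path $\psi_t:=X_{t\vee s}-W_{t\vee s}$. By
Lemma~\ref{L:comp}, if the starting points range over a bounded set and the drifts are
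bounded by $1$, then all such paths lie in one set $\mathbf V_R$.

\subsection{Existence part of Theorem~\ref{T:pbp}}\label{S:ex}

\begin{Lemma}\label{L:lim}
Let $(s_j,x_j)\to(s,x)$ in $[0,1]\times\bD$. Let $X^j$ solve \eqref{ODE} on $[s_j,1]$
from $x_j$ with drift $b^j$, where either $b^j=b$ for all $j$ or $b^j=b_j$ for all $j$.
Then a subsequence of $X^j_{\cdot\vee s_j}$ converges uniformly to $X_{\cdot\vee s}$,
where $X$ solves \eqref{ODE} from $(s,x)$ with drift $b$.
\end{Lemma}

\begin{proof}
Along a subsequence, the $1$-Lipschitz functions
$F^j_t:=\int_{s_j}^{t\vee s_j}b^j(u,X^j_u)\,du$ converge uniformly to some $F$. Since
$\Gamma$ is continuous and commutes with time shifts, the paths $X^j$ converge in the
stated sense to $X:=\Gamma(x+F+W-W_s)$. The associated paths $\psi^j$ converge
uniformly to $\psi$, and all of them lie in one set $\mathbf V_R$.

Fix $m\ge m_0$. By \eqref{approx}, replacing $b^j$ by $b_m$ in $F^j_t$ costs at most
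$3(2^{-j}+2^{-m})$ for large $j$. Replacing $b$ by $b_m$ in $\int_s^tb(u,X_u)\,du$ costs
at most $3\cdot2^{-m}$. As $b_m$ is continuous, letting $j\to\infty$ gives
$|F_t-\int_s^tb(u,X_u)\,du|\le6\cdot2^{-m}$. It remains to let $m\to\infty$.
\end{proof}

Applying the lemma to $X^j=\phi^j_{s,\cdot}(x)$ proves existence for all $s$ and $x$.
In particular, a solution on a shorter interval can be continued up to time $1$.

\subsection{Uniqueness part of Theorem~\ref{T:pbp}}\label{S:un}

\begin{Lemma}\label{L:key}
For every $R$ there are $h>0$, $m_1$ and $C_\omega$ with the following property. Let
$X$ and $X'$ solve \eqref{ODE} on $[s,1]$, with $|X_s|,|X'_s|\le R$ and
$|X_s-X'_s|\le2^{-m}$ for some $m\ge m_1$. Then
\[
|X_t-X'_t|\le C_\omega2^{-m/40},\quad s\le t\le(s+h)\wedge1.
\]
\end{Lemma}

\begin{proof}
Let $\tau:=2^{-m}$ and $t_i:=i\tau$. For each interval $I_i=[t_i,t_{i+1}]\subset[s,1]$
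let $(X^i,K^i)$ be the solution with drift $b_m$ that starts from $X_{t_i}$ at time
$t_i$. By Lemma~\ref{L:comp}, all paths in this proof lie in a fixed ball, and the
associated paths $\psi$ lie in a fixed set $\mathbf V_{R'}$. We take $h$ from
Lemma~\ref{L:good} for a radius that covers both. By Lemma~\ref{L:comp} again, the
smallness conditions in Lemma~\ref{L:Sk}(2),(3) hold on every $I_i$ once $m$ is large.

\emph{Local errors.} Put
\[
e_i:=|X_{t_{i+1}}-X^i_{t_{i+1}}|,\qquad v_i:=|K|_{t_i,t_{i+1}}+\tau,\qquad
a_i:=\int_{I_i}|b-b_m|(u,X_u)\,du.
\]
Then $\sum v_i\le C_\omega$, and $\sum a_i\le3\tau$ by \eqref{approx}. On $I_i$ the inputs
of $X$ and $X^i$ differ by
\[
f_i(t):=\int_{t_i}^t\bigl(b(u,X_u)-b_m(u,X^i_u)\bigr)\,du,
\]
which has variation at most $2\tau$. Lemma~\ref{L:Sk}(1) gives $e_i\le C_\omega\tau$. So
the increments of $K$ and $K^i$ over $I_i$ differ by at most $C_\omega\tau$, and
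Lemma~\ref{L:Sk}(3) yields $|K^i|_{t_i,t_{i+1}}\le C_\omega v_i$.

Thus $X-W$ and $X^i-W$ agree at time $t_i$, and both have variation at most
$C_\omega v_i$ on $I_i$. We apply Lemma~\ref{L:smooth}(1) with $g=b_m$ to both paths and
use \eqref{approx}. This gives
\[
\sup_{I_i}|f_i|\le a_i+C_\omega m^2\tau^{2/3}v_i^{1/2}.
\]
Also $\sup_{I_i}|f_i|\le2\tau\le2v_i$. Hence Lemma~\ref{L:Sk}(2) implies
\[
e_i\le C_\omega\bigl(v_i\sup\nolimits_{I_i}|f_i|\bigr)^{1/2}
\le C_\omega(a_iv_i)^{1/2}+C_\omega m\,\tau^{1/3}v_i^{3/4}.
\]
There are at most $\tau^{-1}$ intervals, so H\"older's inequality gives
\begin{equation}\label{sumerr}
\sum_ie_i\le C_\omega\tau^{1/2}+C_\omega m\,\tau^{1/3-1/4}\le C_\omega m\,\tau^{1/12}.
\end{equation}

\emph{Telescoping.} Let $s\le t_j\le t_k\le(s+h)\wedge1$. By the flow property of
$\phi^m$,
\[
X_{t_k}-\phi^m_{t_j,t_k}(X_{t_j})=\sum_{i=j}^{k-1}
\Bigl(\phi^m_{t_{i+1},t_k}(X_{t_{i+1}})-\phi^m_{t_{i+1},t_k}(X^i_{t_{i+1}})\Bigr).
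\]
For large $m$ we have $e_i\le2^{-m/2-2}$, so \eqref{Hold} applies to each term. By
H\"older's inequality and \eqref{sumerr},
\begin{equation}\label{tele}
|X_{t_k}-\phi^m_{t_j,t_k}(X_{t_j})|\le C\tau^{-1/20}\Bigl(\sum_ie_i\Bigr)^{19/20}
\le C_\omega m\,\tau^{7/240}\le C_\omega\tau^{1/40}.
\end{equation}
The same bound holds for $X'$.

Let $t_j$ and $t_k$ be the first and last grid points in $[s,t]$. By
Lemma~\ref{L:Sk}(1), $|X_{t_j}-X'_{t_j}|\le C_\omega\tau$. Then \eqref{Hold} and
\eqref{tele} give $|X_{t_k}-X'_{t_k}|\le C_\omega\tau^{1/40}$. One more application of
Lemma~\ref{L:Sk}(1) takes us from $t_k$ to $t$. If $[s,t]$ contains no grid point,
Lemma~\ref{L:Sk}(1) alone suffices.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:pbp}]
Let $X$ and $X'$ be two solutions from the same point $(s,x)$, and let $R$ bound both
paths. Letting $m\to\infty$ in Lemma~\ref{L:key} shows that $X=X'$ up to time
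$(s+h)\wedge1$. After finitely many such steps we get $X=X'$ on $[s,1]$.

By Lemma~\ref{L:lim} and uniqueness, $\phi^m_{s,t}(x)\to\phi_{s,t}(x)$ on $\Omega'$.
Each $\phi^m_{s,t}(x)$ is $\F_t$-measurable, so the solution is adapted.
\end{proof}

\subsection{Proof of Theorem~\ref{T:flow}(b): continuity of the flow}

Let $(s_j,x_j)\to(s,x)$. By Lemma~\ref{L:lim} and uniqueness, every subsequence of
$\phi_{s_j,\cdot\vee s_j}(x_j)$ has a further subsequence that converges uniformly to
$\phi_{s,\cdot\vee s}(x)$. This proves joint continuity.

By Lemma~\ref{L:key}, $\phi_{s,t}$ is H\"older continuous with exponent $1/40$ on the
ball of radius $R$ when $t-s\le h$. Solutions that start in a bounded set stay in a
bounded set. So on a bounded set $\phi_{s,t}$ is a composition of finitely many such
maps, and is H\"older continuous.\qed

\section{Proof of Proposition~\ref{P:mom} (Moment bound)}\label{S:mom}

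We may take $s=0$. Put $T:=T(0,r)$ and $\delta:=X-X'$. While $X$ or $X'$ stays in
$B(x,r)$, its constraint term has speed at most $1/r$, by Lemma~\ref{L:Sk}(4). So up to
time $T$ each path moves by at most $r/12+r/12+r^2/12\le r/4$, and both remain in the
closure of $B(x,r/2)$. We will prove that
\begin{align}
&\E\sup_{t\le T}\bigl(|\delta_t|/|\delta_0|\bigr)^p\le1+C_pr,\label{m1}\\
&\bigl\|\sup_{t\le T}|\delta_t-\delta_0|\bigr\|_{L^p(\Omega)}\le C_pr|\delta_0|
\quad\text{if }A=0.\label{m2}
\end{align}
For types (M) and (N), \eqref{m1} is the claim. For type (O), we insert the point
$x'+X_t-x\in D$ and use Lemma~\ref{L:Sk}(6) to get
$\rho(X_t,X'_t)\le\rho(x,x')+C_0|\delta_t-\delta_0|$. The claim then follows from
\eqref{m2}.

We rescale space by $r$ and time by $r^2$, keeping the notation. Now $T\le1$,
$|b|\le r$, and $|A|\le1$ on $B(x,1)$. Up to time $T$ the paths stay in the closed ball
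$B'$ with centre $x$ and radius $1/2$, and their total drifts are bounded by $2$.

A maximal monotone operator is single-valued at almost every point of $D$, and is
continuous at such points; see \cite{AA}. By Girsanov's theorem, $X$ and $X'$ spend
zero time in a given null set before $T$. Hence for $t\le T$
\[
dX_t=\bigl(b(t,X_t)-A(X_t)\bigr)dt+dW_t,
\]
and likewise for $X'$.

\medskip
\emph{Step 1: a local transformation.} We remove $b$, but not $A$, by Zvonkin's method.
Let $u$ be the bounded smooth solution of
\[
\partial_tu+\tfrac12\Delta u+(b\cdot\nabla)u=-b\quad\text{on }[0,1]\times\R^d,
\qquad u(1,\cdot)=0.
\]
Let $P_t$ be the heat semigroup. Duhamel's formula and the bound
$\|\nabla P_tg\|_\infty\le Ct^{-1/2}\|g\|_\infty$ give
$\|u\|_\infty+\|\nabla u\|_\infty\le Cr(1+\|\nabla u\|_\infty)$. So, if $r_1$ is small,
\[
\|u\|_\infty+\|\nabla u\|_\infty\le Cr\le1/2.
\]
The $L^q$ estimate for the heat equation \cite{Kr}, applied to $u$ times a cutoff, gives
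$\|\nabla^2u\|_{L^q([0,1]\times B')}\le C_qr$ for every $q\in(1,\infty)$.

\medskip
\emph{Step 2: two additive functionals.} For $t\le T$ put
\[
G_t:=\int_0^1|\nabla^2u(t,X'_t+\theta\delta_t)|\,d\theta,\qquad
H_t:=\frac{|A(X_t)-A(X'_t)|}{|\delta_t|}\,\I_{\delta_t\ne0},
\]
and put $G_t=H_t=0$ for $t>T$. We claim that
\begin{equation}\label{Theta}
\E e^{\lambda\Theta}\le C(\lambda,d)\quad\text{for all }\lambda>0,\qquad
\text{where }\Theta:=\int_0^1(r^{-2}G_t^2+H_t)\,dt.
\end{equation}

Let $A^\eps$, $\eps<1/8$, be a mollification of $A$. It is smooth, monotone and bounded
by $1$ on $B(x,7/8)$. We first check that the functions
$g=r^{-2}|\nabla^2u|^2\I_{B'}$ and $g=|\nabla A^\eps|\I_{B'}$ satisfy
\begin{equation}\label{Kato}
\sup_y\int_t^{t'}P_{t''-t}\,g(t'',\cdot)(y)\,dt''\le C(t'-t)^{1/2},
\quad0\le t<t'\le1.
\end{equation}
The first function has bounded norm in $L^{d+2}$, so \eqref{Kato} follows from
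H\"older's inequality.

For the second we use the area formula, as in \cite{AA}. Let $B(z,\kappa)$,
$\kappa\le1/8$, meet $B'$. The map $y\mapsto y+\kappa A^\eps(y)$ is injective on this
ball and maps it into $B(z,2\kappa)$. By monotonicity, all singular values of
$I+\kappa\nabla A^\eps$ are at least $1$, and the largest is at least $\kappa$ times
the operator norm of $\nabla A^\eps$. Therefore
\[
\kappa\int_{B(z,\kappa)}|\nabla A^\eps|
\le C\int_{B(z,\kappa)}\det(I+\kappa\nabla A^\eps)\le C\kappa^d.
\]
Covering $\R^d$ by balls of radius $\sqrt t/8$, we get $P_tg\le Ct^{-1/2}$ for $t\le1$.
This gives \eqref{Kato}, uniformly in $\eps$.

By \eqref{Kato} and the Markov property, the integral of $g$ along a Brownian path over
$[t,t']$ has conditional second moment at most $C(t'-t)$. Each process
$X'+\theta\delta$, continued without drift after $T$, is a Brownian motion with a drift
bounded by $2$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the integral
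of $g$ along this process has conditional expectation at most $C(t'-t)^{1/2}$.

Almost surely, for almost all $t\le T$,
\[
H_t\le\liminf_{\eps\to0}\int_0^1|\nabla A^\eps(X'_t+\theta\delta_t)|\,d\theta.
\]
Hence Jensen's inequality, Fubini's theorem and Fatou's lemma give
\[
\E\Bigl[\int_t^{t'}(r^{-2}G^2+H)\,dt''\Bigm|\F_t\Bigr]\le C(t'-t)^{1/2}.
\]
By induction, the $k$-th conditional moment of this integral is at most
$k!\,(C\sqrt{t'-t})^k$; this is Khasminskii's argument. Splitting $[0,1]$ into short
intervals, we obtain \eqref{Theta}.

\medskip
\emph{Step 3: It\^o's formula.} Let $Z_t:=\delta_t+u(t,X_t)-u(t,X'_t)$. Then
$|Z-\delta|\le Cr|\delta|\le|\delta|/2$, and for $t\le T$
\begin{align}\label{dZ}
dZ={}&\bigl(\nabla u(t,X)-\nabla u(t,X')\bigr)\bigl(dW-A(X)\,dt\bigr)\nonumber\\
&-\bigl(I+\nabla u(t,X')\bigr)\bigl(A(X)-A(X')\bigr)\,dt.
\end{align}
We have $|\nabla u(t,X)-\nabla u(t,X')|\le CG|\delta|$. By monotonicity of $A$,
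\[
-\bigl\langle Z,(I+\nabla u(t,X'))(A(X)-A(X'))\bigr\rangle
\le Cr|\delta|\,|A(X)-A(X')|=CrH|\delta|^2.
\]
The small factor $r$ here is what allows us to keep a large monotone term. It\^o's
formula now gives
\[
d|Z|^2\le C|Z|^2(G+G^2+rH)\,dt+|Z|^2\,dN,
\]
where $N$ is a continuous local martingale with $N_0=0$ and
$\langle N\rangle_T\le Cr^2\Theta$. Since $G+G^2+rH\le2r(1+r^{-2}G^2+H)$, dividing by the
corresponding stochastic exponential yields
\[
|Z_t|^2\le|Z_0|^2\exp\bigl(Cr(1+\Theta)+N_t-\langle N\rangle_t/2\bigr).
\]
Consequently,
\[
\sup_{t\le T}|\delta_t|\le e^{r\xi}|\delta_0|,\qquad
\xi:=C(1+\Theta)+r^{-1}\sup_{t\le T}|N_t|.
\]
By \eqref{Theta} and the exponential martingale inequality, every exponential moment of
$\xi$ is bounded by a constant that depends only on its order and on $d$. Since
$e^{pr\xi}\le1+pr\xi e^{p\xi}$, this proves \eqref{m1}.

Finally, let $A=0$. By \eqref{dZ} and the Burkholder--Davis--Gundy inequality,
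\[
\bigl\|\sup_{t\le T}|Z_t-Z_0|\bigr\|_{L^p}
\le C_pr|\delta_0|\,\|e^{\xi}\Theta^{1/2}\|_{L^p}\le C_pr|\delta_0|.
\]
Together with $|Z-\delta|\le Cr|\delta|$, this proves \eqref{m2}.\qed

\appendix
\section{Proofs of the properties of the Skorokhod map}

For type (O), the one-dimensional Skorokhod lemma shows that the problem is equivalent
to
\[
L^i_t=\sup_{s\le u\le t}\bigl((S^{-1}w_u-QL_u)^i\bigr)^-,\quad i=1,\dots,d.
\]
Choose $q\in(0,\infty)^d$ and $\theta<1$ with $\sum_j|Q_{ij}|q_j\le\theta q_i$ for all
$i$. The right-hand side is a contraction for the norm $\max_i\|L^i\|_\infty/q_i$. So
$\Gamma$ is well defined and Lipschitz in the uniform norm, with a constant independent
of the time interval.

For type (M) we use the following standard facts. The set $\bD$ is convex and contains
the domain of $A$, and $A$ is locally bounded in $D$ \cite{Br}. Any two solutions
satisfy $\langle X-X',dK-dK'\rangle\ge0$ \cite{Ce}.

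\begin{proof}[Proof of Lemma~\ref{L:Sk}]
\emph{Parts 1), 2), 6) for types {\rm(M)} and {\rm(N)}.} We take the Euclidean metric
and put $\delta:=X-X'$. For some $c\ge0$,
\begin{equation}\label{semi}
\langle\delta,dK-dK'\rangle\ge-c|\delta|^2\,(d|K|+d|K'|).
\end{equation}
For (M) this holds with $c=0$. For (N) it follows from the exterior ball condition,
which gives $\langle y'-y,\nu\rangle\le c|y'-y|^2$ for $y'\in\bD$ and any normal $\nu$
at $y$.

If $f$ has finite variation, then
$d|\delta|^2\le2|\delta|\,d|f|+2c|\delta|^2(d|K|+d|K'|)$, and Gronwall's inequality
gives 1). For 2) we argue as in \cite{Ta}. Since $K-K'=f-\delta$, \eqref{semi} yields
\[
|K_u-K'_u|^2=2\int_s^u\langle f-\delta,dK-dK'\rangle
\le2\|f\|_\infty v+2c\|\delta\|_\infty^2v.
\]
Hence $\|\delta\|_\infty^2\le2\|f\|_\infty^2+4\|f\|_\infty v+4cv\|\delta\|_\infty^2$,
which gives 2) for small $r_0$.

\emph{Parts 1), 2), 6) for type {\rm(O)}.} Part 2) follows from the Lipschitz property.
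Define
\[
\rho(x,y):=\sup\bigl\{|\Gamma(x+w)_t-\Gamma(y+w)_t|:\ t\ge0,\ w\text{ continuous},\
w_0=0\bigr\}.
\]
This is a metric with $|x-y|\le\rho(x,y)\le C|x-y|$. By concatenation of inputs, $\rho$
does not increase along two solutions whose inputs have the same increments. Taking the
input $w_t=tz$, $t\in[0,1]$, and using the convexity of $\bD$, we get 6). For 1), let
$X''$ start from $X'_s$ and be driven by the increments of $w$. Then
$\rho(X_t,X''_t)\le\rho(X_s,X'_s)$ and $\rho(X''_t,X'_t)\le C\|f\|_\infty\le C|f|_{s,t}$.

\emph{Parts 3) and 4).} For (N) and (O), part 4) holds by definition. For (N), let
$r_0$ be small. Then one vector $l$ serves all boundary points visited by $X$, so
$|K|_{s,t}\le C\langle l,K_t-K_s\rangle$. For (O), $L$ is nondecreasing and $S(I-Q)$ is
invertible, so $|K|_{s,t}\le C|K_t-K_s|$.

For (M), take a closed ball in $D$ with centre $y_0$ and radius $\gamma$, on which
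$|A|\le\mu$. We test the constraint with $y=y_0+\gamma e$ and take the supremum over a
countable dense set of unit vectors $e$. This gives
\begin{equation}\label{coer}
\gamma\,d|K|\le\langle X-y_0,dK\rangle+\mu(|X-y_0|+\gamma)\,dt.
\end{equation}
Fix one such ball and let $r_0\le\gamma/2$. Integrating \eqref{coer} and writing
$X-y_0=(X-X_s)+(X_s-y_0)$, we get 3).

Every point of $D$ is the centre of such a ball, and \eqref{coer} gives
$d|K|\le3\mu\,dt$ while $|X-y_0|\le\gamma/2$. So $K$ is locally Lipschitz while
$X\in D$. For almost all such $u$ we have $\langle X_u-y,\dot K_u-a\rangle\ge0$ for a
countable dense set of points $(y,a)$ of the graph of $A$. By maximality,
$\dot K_u\in A(X_u)$. This proves 4).

\emph{Part 5).} We will choose a point $y\in B(X_s,2r)$ and a unit vector $e$. If $w$
satisfies the stated condition and $|K|_{s,t}<r$, then
\begin{equation}\label{near}
|X_{s+u}-y-5re|\le4r,\quad u\in[r^2/2,r^2].
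\end{equation}
Since $\ell(X_s)<2r\le1$, there are two possibilities.

First, $B(X_s,2r)$ may contain a point $y\in\partial D$. For small $r_0$, convexity or
the exterior ball condition gives a unit vector $e$ with
$B(y+5re,5r)\cap\bD=\emptyset$. Then \eqref{near} is impossible, so $|K|_{s,t}\ge r$.

Otherwise the constraint is of type (M), and there are $y\in B(X_s,2r)$ and
$a\in A(y)$ with $|a|>1/(2r)$. Put $e:=a/|a|$. If $|K|_{s,t}<r$, then by \eqref{near}
we have $\langle X-y,a\rangle\ge1/2$ and $|X-y|\le9r$ on $[s+r^2/2,t]$. Therefore
\[
9r\,|K|_{s,t}\ge\int_{s+r^2/2}^t\langle X-y,dK\rangle
\ge\int_{s+r^2/2}^t\langle X_u-y,a\rangle\,du\ge\frac{r^2}4.
\]
In all cases $|K|_{s,t}\ge r/36$.
\end{proof}

\end{document}
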